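\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\epsilon}{\varepsilon}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\U{\mathcal U}
\def\D{\mathcal D}
\def\G{\mathcal G}
\def\m{\mathfrak m}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Linear response for random piecewise hyperbolic dynamics]{Linear response at every parameter for random piecewise hyperbolic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study random compositions of nearby piecewise hyperbolic maps of the plane. We prove that if the discontinuity curves have a typical shape, then quenched linear response holds for every smooth choice of the branches, every smooth deformation of the curves, every driving system and every value of the parameter. The equivariant physical measures are $C^{1+\alpha}$ in the parameter, uniformly in the noise, and the response series converges exponentially fast. The exceptional set of shapes has probability zero and does not depend on the dynamics. No smooth invariant measure, Markov partition or transversality in the parameter is assumed. As applications, the variance in the central limit theorem is continuously differentiable, and a typical deterministic $C^\infty$ family with finitely many parameters contains no map at which linear response fails.
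\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the dependence on parameters of the statistics of hyperbolic maps with discontinuities. Let $\sigma$ be an invertible transformation of a probability space $(\Omega,\mathcal F,\mathbb P)$, let $f_{\omega,t}$ be maps indexed by $\omega\in\Omega$ and by a parameter $t\in\R^d$, and put
\[
f^n_{\omega,t}=f_{\sigma^{n-1}\omega,t}\circ\dots\circ f_{\omega,t}.
\]
Suppose that the images under $f^n_{\sigma^{-n}\omega,t}$ of all absolutely continuous probabilities on a trapping region converge to one measure $\mu_{\omega,t}$. We call these limits the \emph{equivariant physical measures}. The \emph{quenched linear response} problem asks whether $t\mapsto\mu_{\omega,t}$ is differentiable, uniformly in $\omega$, and whether the derivative is given by the analogue of Ruelle's series \cite{R97}.

For compositions of nearby Anosov diffeomorphisms, Dragi\v cevi\'c and Sedro \cite{DS} answered both questions positively. Further results for smooth random or sequential systems are in \cite{CN,DGS,GL}. For the piecewise hyperbolic surface maps of Demers and Liverani \cite{DL}, the last section of \cite{DS} obtains H\"older continuity and leaves linear response open. The third Banach space required by the method is missing, and the one-dimensional theory points towards a negative answer.
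\medskip

Indeed, linear response fails for piecewise expanding unimodal maps unless the family is tangent to a topological class \cite{B,BS}. Along a transversal family, the response is typically not Lipschitz on any set of parameters of positive measure \cite{dLS}. Positive results for discontinuous hyperbolic systems have used additional structure. In \cite{CELS,C1,C2} the derivative is taken at a system with a smooth invariant measure. The papers \cite{BG} and \cite{AB} treat maps with a cusp and skew products, respectively.

For dissipative systems, Ruelle \cite{R18} suggested that the singular contributions to the response may average out over the fractal cross-section of the attractor. Wormell \cite{W1,W2} made this precise for Lozi maps. She reduced the convergence of the formal response series to a conjectural property, \emph{conditional mixing}: the slice of the physical measure along the singularity curve should equidistribute under the dynamics. The slice is a fractal measure, so the usual decay of correlations does not apply to it.
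\medskip

We show that a typical \emph{shape} of the discontinuity curves forces linear response, whatever the dynamics. We draw once a random function $W$ of class $C^r$, where $r\ge3$ is arbitrary, and keep it fixed. We then consider piecewise hyperbolic maps with $C^\infty$ branches whose discontinuity curves differ from $W$ by $C^\infty$ functions. Theorem~\ref{thm:main} says that, almost surely, the conclusions of the main theorem of \cite{DS} hold for \emph{all} smooth families of cocycles of such maps close to a mixing one, at \emph{all} parameters, and that the derivative is H\"older continuous. The cocycle may be chosen after $W$ is known. There is also a version in which $W$ is $C^\infty$ and the other data are real analytic or Gevrey. Some assumption on the curves is needed, since the conclusion is false for straight lines (Remark~\ref{rem:sharp}).

The main step is a form of Wormell's conditional mixing that is uniform over the dynamics. At time $N$, the slice measure is spread over exponentially many short arcs of the curve, and these arcs are displaced independently. For a given sequence of maps, conditional mixing therefore fails with a doubly exponentially small probability. This is small enough for a union bound over a net of all smooth sequences of length $N$. The difficulty is that the same curve also determines the past and the future of each point of the slice, which destroys independence. We recover enough independence by freezing one scale of $W$, except during a short window of time.

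The principle that one typical irregular path regularizes a whole class of equations is familiar from regularization by noise \cite{Da,CG}. Our preliminary estimates adapt the Lasota--Yorke inequality and the coupling of standard pairs \cite{CD,SYZ}. As in \cite{C1}, the coupling avoids stable holonomies. We prove these estimates because we need them in a uniform form.
\medskip

Section~\ref{sec:main} gives the setting, the main theorem and an example. Section~\ref{sec:est} contains the estimates that hold for all curves. The main theorem is proved in Section~\ref{sec:proof}. Section~\ref{sec:app} treats annealed response, deterministic families and the variance. Section~\ref{sec:other} discusses the limits of the result.

\section{Main theorem}\label{sec:main}

\subsection{A class of piecewise hyperbolic maps}
We work with planar hyperbolic attractors with singularities, in the spirit of \cite{P}. Let $q\ge1$ and $\Sigma=\{-1,1\}^q$. A \emph{map} $f$ consists of \emph{branches} $F_s\colon\R^2\to\R^2$, $s\in\Sigma$, and \emph{curves} $x=S_i(y)$, $1\le i\le q$. They are $C^2$, with bounded first and second derivatives. We put $h_i(x,y)=x-S_i(y)$ and
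\[
f=F_s\quad\text{on }\{s_ih_i>0\text{ for all }i\}.
\]
The curves may cross. The dynamics will take place in $(0,\frac12)^2$, and for convenience we take the $S_i$ to be $1$-periodic. The $C^2$ distance between two maps is the largest uniform $C^2$ distance between corresponding branches or curves.

For $\tau\ge0$, a \emph{$\tau$-orbit with itinerary} $s^0\dots s^{n-1}$ is a sequence $z_0,\dots,z_n$ such that
\[
z_{k+1}=F_{s^k}(z_k)\quad\text{and}\quad s^k_ih_i(z_k)\ge-\tau\qquad(0\le k<n,\ 1\le i\le q).
\]
An \emph{orbit} is a $0$-orbit. We use the same terms for sequences of maps, and we write $z_k=(x_k,y_k)$. Our reference map $f_*$ satisfies the following conditions.

\begin{itemize}
\item[(H1)] \emph{Hyperbolicity.} There are $\lambda>1>\kappa$ and $c_0>0$ such that $|S_i'|\le\kappa$ and such that $DF_s=\left(\begin{smallmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{smallmatrix}\right)$ satisfies everywhere
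\[
A:=|A_{11}|-|A_{12}|\ge\lambda,\qquad |A_{21}|+|A_{22}|\le\kappa A,\qquad c_0\le|\det DF_s|\le\kappa A.
\]
\item[(H2)] \emph{Trapping and complexity.} There is a nonempty compact set $K\subset(0,\frac12)^2$ such that every orbit with $z_0\in K$ has $z_1\in\operatorname{int}K$. For some $m$, the orbits of length $m$ in $K$ that start at any given point have fewer than $\lambda^m$ itineraries, and so do those that end at any given point.
\item[(H3)] \emph{Topological mixing.} There is a periodic point $P\in K$ whose orbit avoids the curves, such that every $C^1$ arc in $K$ with slope in $[-1,1]$ contains a point $z$ whose orbit avoids the curves and satisfies $|f_*^nz-f_*^nP|\to0$.
\end{itemize}

\subsection{Typical curves}
Fix a $C^\infty$ function $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and an integer $l_0\ge4$. Let $\xi_{i,l,k}$, for $1\le i\le q$, $l\ge l_0$ and $k\in\Z/2^l\Z$, be independent and uniformly distributed in $[-1,1]$. Define $W=(W_1,\dots,W_q)$ by
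\begin{equation}\label{eq:W}
W_i(y)=\sum_{l\ge l_0}a_l\sum_{k\in\Z}\xi_{i,l,k}\,\chi(2^ly-k).
\end{equation}
We consider two choices of amplitudes, each with an exponent $\beta$:
\begin{itemize}
\item[(A)] $a_l=2^{-(r+1)l}$ for an integer $r\ge3$, and $\beta=1$. Then $W$ is $C^r$.
\item[(B)] $a_l=2^{-l^2}$, and $\beta=\frac12$. Then $W$ is $C^\infty$.
\end{itemize}
Taking $l_0$ large makes $W$ as small as we wish in $C^r$, respectively in $C^\infty$. The randomness in \eqref{eq:W} is unrelated to the driving system $\Omega$.

\subsection{Regularity assumptions}
In Section~\ref{sec:est} we attach to each $f_*$ a number $\delta(f_*)>0$, which does not depend on $W$.

\begin{hyp}\label{hyp}
Let $f_*$ satisfy (H1)--(H3), let $U\subset\R^d$ be an open ball, and let $\sigma$ be a bijection of a set $\Omega$. The maps $f_{\omega,t}$, $\omega\in\Omega$, $t\in U$, are at $C^2$ distance less than $\delta(f_*)$ from $f_*$. They have branches $F_{\omega,s}(t,\cdot)$ and curves
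\[
x=b_{\omega,i}(t,y)+W_i(y).
\]
The functions $F_{\omega,s}$ and $b_{\omega,i}$ are $C^\infty$ in all their variables, and each derivative of positive order is bounded, uniformly in $\omega$. In case (B) there is moreover $M$ such that the derivatives of order $k\ge1$ are bounded by $(Mk)^{Mk}$ on $U\times[-1,1]^2$.
\end{hyp}

The last condition holds for uniformly real analytic families. We write $C^2$ for $C^2([-1,1]^2)$.

\begin{theorem}\label{thm:main}
For almost every $W$, the following holds for every cocycle satisfying Hypothesis~\ref{hyp}. There are probability measures $\mu_{\omega,t}$ on $K$ and constants $C,c>0$ such that:
\begin{itemize}
\item $(f_{\omega,t})_*\mu_{\omega,t}=\mu_{\sigma\omega,t}$, and the images under $f^n_{\sigma^{-n}\omega,t}$ of every absolutely continuous probability on $K$ converge weakly to $\mu_{\omega,t}$;
\item for all $\omega$ and all $\phi\in C^2$, the function $t\mapsto\mu_{\omega,t}(\phi)$ is differentiable at every point of $U$, its gradient is bounded by $C\|\phi\|_{C^2}$, and for $0<|t-t'|\le1$,
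\begin{equation}\label{eq:modulus}
|\nabla\mu_{\omega,t}(\phi)-\nabla\mu_{\omega,t'}(\phi)|\le C\|\phi\|_{C^2}\exp\big(-c\big|\log|t-t'|\big|^\beta\big);
\end{equation}
\item for all $\omega$, $t$ and $\phi\in C^2$,
\begin{equation}\label{eq:formula}
\nabla\mu_{\omega,t}(\phi)=\sum_{n=0}^\infty\nabla_{t'}\left[\int\phi\circ f^n_{\sigma^{-n}\omega,t}\circ f_{\sigma^{-n-1}\omega,t'}\,d\mu_{\sigma^{-n-1}\omega,t}\right]\bigg|_{t'=t},
\end{equation}
where each derivative exists and the $n$-th term is at most $Ce^{-cn^\beta}\|\phi\|_{C^2}$.
\end{itemize}
In particular, the map $t\mapsto(\mu_{\omega,t})_\omega\in\ell^\infty(\Omega,(C^2)^*)$ is $C^{1+\alpha}$ for some $\alpha>0$ in case (A), and $C^1$ in case (B).
\end{theorem}

Formula \eqref{eq:formula} is that of \cite{DS}, except that the derivative stays outside the integral, because the integrand has moving jumps.

\subsection{An example}
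\begin{example}\label{ex}
Let $\sqrt2<a<2$, $q=1$, $S_1=0$ and
\[
F_\pm(x,y)=\big(1\mp ax,\ \tfrac13y\pm\tfrac12\big),\qquad K=[1-a-3\epsilon,1+\epsilon]\times[-1,1],
\]
with $\epsilon>0$ small. A homothety moves $K$ into $(0,\frac12)^2$. Condition (H1) holds with $\lambda=a$ and $\kappa=\frac12$. Condition (H2) holds with $m=2$, because no orbit meets $\{x=0\}$ twice in a row and $F_+(K)\cap F_-(K)=\emptyset$.

For (H3), recall that under the tent map $x\mapsto1-a|x|$ the iterates of any subinterval of $[1-a-3\epsilon,1+\epsilon]$ eventually cover $[1-a,1]$. Choose a periodic orbit in $[1-a,1]$ that is disjoint from the orbit of $0$. Every interval contains a point that lands on this orbit in the right phase, and the orbit of that point avoids $0$. Since the second coordinate is contracted, (H3) follows.

Thus Theorem~\ref{thm:main} applies to all small smooth perturbations of these branches, with curves $x=b_\omega(t,y)+W(y)$ close to the vertical line. The perturbations may be random and nonlinear, and need not be skew products. They include changes of $a$, after the branches are modified far from $K$.
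\end{example}

\section{Some uniform estimates}\label{sec:est}

Fix $f_*$. We replace $K$ by a finite union of dyadic squares contained in $K$ and containing a neighbourhood of its image. We also weaken the constants in (H1) slightly, to rational values for which (H2) still holds.

We consider sets of maps $\U=\U_F\times\U_S$. Here $\U_S$ is a $C^2$ ball of $q$-tuples of curves. The set $\U_F$ consists of the tuples of branches that satisfy (H1), obey a fixed integer bound on their first two derivatives, and lie in a ball for the $C^0$ distance on $[-1,1]^2$. Both balls have rational radii and centres in fixed countable dense sets. \emph{Only countably many pairs $(K,\U)$ arise in this way.} We take the radii small enough for the lemmas below. We choose the balls and $\delta(f_*)$ so that all maps $\delta(f_*)$-close to $f_*$ lie in $\U_F\times\frac12\U_S$, where $\frac12\U_S$ is the concentric ball of half the radius.

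This section concerns arbitrary sequences $f_0,f_1,\dots$ in $\U$, and $f^n=f_{n-1}\circ\dots\circ f_0$. We omit the time index on branches and curves. When the maps depend on $t$, we assume that the derivatives of orders $1$ to $3$ of branches and curves, in all variables, are bounded by a constant $M$. The letters $C,\Lambda>1$ and $c,\theta\in(0,1)$ denote constants that depend only on $K,\U,M,d$ and may change from line to line. The symbol $\nabla$ is the gradient in $t$.

\subsection{Unstable graphs}
Let $\G$ be the set of functions $g\colon\R\to\R$ with $|g'|\le1$ and $\Lip(g')\le C_0$, where $C_0$ is large. Along the graph of $g$, each $h_i$ increases at a rate between $1-\kappa$ and $1+\kappa$. By (H1), a branch $F=(F^1,F^2)$ sends this graph onto the graph of a function $\hat g$ with $|\hat g'|\le1$:
\begin{equation}\label{eq:graph}
T(x)=F^1(x,g(x)),\qquad \hat g(T(x))=F^2(x,g(x)),\qquad |T'|\ge\lambda.
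\end{equation}
A direct computation gives
\begin{equation}\label{eq:Delta}
\Delta:=A_{22}-(\hat g'\circ T)A_{12}=\det DF/T',\qquad|\Delta|\le\kappa.
\end{equation}
Start from a horizontal line and apply the branches given by a word $w\in\Sigma^j$. We obtain a graph $g_w(t,\cdot)$ and maps $T_0,\dots,T_{j-1}$. The point $z_j=(x,g_w(t,x))$ has preimages $z_k(t,x)$, $0\le k\le j$, on the earlier graphs. We put
\[
p_w(t,x)=|\partial_xx_0(t,x)|=\prod_{k<j}|T_k'(t,x_k)|^{-1}.
\]

\begin{lemma}\label{lem:graph}
\begin{itemize}
\item[(a)] The class $\G$ is invariant. Applying the same $n$ branches to two of its elements multiplies their $C^1$ distance by at most $C\theta^n$.
\item[(b)] The derivatives in $(t,x)$ of orders $1$ to $3$ of $g_w$ and $T_k$, and of orders $1$ and $2$ of $z_k$, are bounded by $C$. The derivatives of $p_w$ of order $i\le2$ are bounded by $C(1+j)^ip_w$, and $|\partial_x\log p_w|\le C$.
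\item[(c)] Branches are diffeomorphisms of $\R^2$ with $\Lambda$-Lipschitz inverses. Let $F$ be a composition of $n\ge1$ branches and $H(x,y)=(x+S_i(y)-\tilde S_i(y),y)$, with $S,\tilde S\in\U_S$. Then $H\circ F-\mathrm{Id}$ is a diffeomorphism with $\Lambda^n$-Lipschitz inverse.
\end{itemize}
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:graph} gives
\[
(\partial_t^i\partial_x^k\hat g)\circ T\cdot(T')^k=\Delta\,\partial_t^i\partial_x^kg+\text{remainder}.
\]
For $(i,k)\ne(0,1)$, the remainder involves only the slopes, derivatives of $F$, derivatives of $g$ and $\hat g$ of lower total order, and derivatives of $\hat g$ of the same total order with fewer $t$-derivatives. Since $|\Delta|\le\kappa$, induction on $(i+k,i)$ gives the invariance of $\G$ and the bounds on $g_w$ and $T_k$. The maps $T_k^{-1}$ then have bounded derivatives and contract in $x$. This gives the bounds on $z_k$, and those on $p_w$ follow by differentiating $\log p_w$.

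An infinitesimal variation $\dot g$ of the graph is sent to $(\Delta\dot g)\circ T^{-1}$. Its supremum is at most $\kappa\|\dot g\|_\infty$, and its Lipschitz constant is at most $\kappa\Lip(\dot g)+C\|\dot g\|_\infty$. Iterating, and integrating along the segment between two graphs, we get (a).

For (c) we use Hadamard's theorem: a $C^1$ self-map of $\R^2$ whose derivative has a uniformly bounded inverse is a diffeomorphism. It applies to the branches. If $\U_S$ is small, the composition of a branch with $H$ satisfies (H1) with slightly weaker constants. Hence $D(H\circ F)$ maps the slopes in $[-1,1]$ into themselves and has an eigenvector with such a slope. The corresponding eigenvalue has modulus at least $1+c$. By \eqref{eq:Delta}, the other has modulus at most $1-c$. Thus $|\det(D(H\circ F)-\mathrm{Id})|\ge c^2$, and the inverse matrix has norm at most $\Lambda^n$.
\end{proof}

\subsection{Growth and loss of memory}
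A \emph{family} $G$ is a finite collection of pairs $(g,\rho)$, where $g\in\G$, the function $\rho\colon\R\to\R$ has bounded variation, and the graph of $g$ over the support of $\rho$ lies in $K$. We put
\[
G(\phi)=\sum\int\phi(x,g(x))\rho(x)\,dx,\qquad|G|=\sum\|\rho\|_{L^1},\qquad V(G)=\sum\Var\rho.
\]
We have $|G|\le\sum\|\rho\|_\infty\le V(G)$. Restricting a density to an interval does not increase its variation. For every curve in $\U_S$,
\begin{equation}\label{eq:strip}
\text{the part of $G$ in $\{|h_i|\le r\}$ has mass at most $CrV(G)$.}
\end{equation}
The family $f_\tau G$ is defined as follows. For each pair and each $s\in\Sigma$, restrict $\rho$ to the interval where $s_ih_i\ge-\tau$ for all $i$, and push the result forward by $F_s$. For $\tau=0$ this represents the image measure, and we write $fG$.

\begin{lemma}\label{lem:growth}
There is $\tau_0>0$ such that, for $0\le\tau\le\tau_0$ and $n\tau\le1$,
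\[
V(f^n_\tau G)\le C(\theta^n+\tau)V(G)+C|G|.
\]
\end{lemma}

\begin{proof}
By compactness, (H2) persists in the following form when $\U$ and $\tau_0$ are small. All $\tau_0$-orbits that start in $K$ stay in $K$. Those of length $m$ that start in a given set of diameter $\tau_0$ have at most $n_*<\lambda^m$ itineraries, and the same holds for those that end in such a set.

Cut a density $\rho$ along a grid of mesh $\tau_0/2$. For a suitable translate of the grid, this adds at most $C\|\rho\|_{L^1}$ to the variation. In $m$ steps, each piece is restricted to at most $n_*$ intervals, and these are expanded by at least $\lambda^m$ with bounded distortion. Let $V_k$ and $M_k$ be the variation and the mass after $km$ steps. Using \eqref{eq:strip} for the mass that is duplicated, we get
\[
V_{k+1}\le n_*\lambda^{-m}V_k+CM_k,\qquad M_{k+1}\le M_k+C\tau V_k.
\]
For a large constant $C'$, the quantity $M_k+C'\tau V_k$ therefore grows by a factor at most $1+C\tau$ at each step. Hence $M_k\le C(M_0+\tau V_0)$ for $k\tau\le1$, and the first inequality gives the lemma.
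\end{proof}

\begin{lemma}\label{lem:memory}
If $G(1)=\tilde G(1)$ and $\|\phi\|_\infty+\Lip(\phi)\le1$, then
\[
|f^nG(\phi)-f^n\tilde G(\phi)|\le C\theta^n\big(V(G)+V(\tilde G)\big).
\]
\end{lemma}

\begin{proof}
Call a nonnegative family \emph{proper} if $V(G)\le B|G|$, where $B$ is a large constant. By Lemma~\ref{lem:growth}, a nonnegative family with $V(G)\le B'|G|$ is proper after $C(1+\log B')$ or more steps. Let $D(n)$ be the supremum of $|f^{n'}G(\phi)-f^{n'}\tilde G(\phi)|$ over $n'\ge n$, all sequences, all $\phi$ as above and all proper families of mass one. Put $D(n)=2$ for $n\le0$. It suffices to show that $D(n)\le C\theta^n$. The general case follows by moving negative parts to the other side and adding a common proper family of mass $V(G)+V(\tilde G)$.

\emph{Crossing.} Write $P_n=f_*^nP=(P_n^1,P_n^2)$, fix $0<r_1\ll r_0\ll1$, and put $Q_n=[P_n^1-r_0,P_n^1+r_0]$. Say that an arc \emph{crosses $P_n$} if it is the graph over $Q_n$ of some $g\in\G$ with $|g(P_n^1)-P_n^2|\le r_1$. Such an arc avoids the curves. By \eqref{eq:graph} and \eqref{eq:Delta}, if $\U$ is small, its image contains an arc that crosses $P_{n+1}$.

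Consider the arcs in $K$ that are graphs of elements of $\G$ over intervals of length $1/(2B)$. Each has an interior point $z$ as in (H3), and the orbit of $z$ stays at positive distance from the curves. So for some $n$, a subarc around $z$ is mapped by $f_*^n$, without being cut, onto an arc that crosses $P_n$ with room to spare. This persists for nearby arcs and nearby sequences. The set of arcs is compact, and crossing propagates. Hence, for $\U$ small, one time $n_0$ works for all these arcs and all sequences.

\emph{Matching.} Let $G$ and $\tilde G$ be proper, of mass one. Replacing each density by its infimum on each interval of a grid of mesh $1/(2B)$ loses mass at most $\frac12$. Let $n_1=n_0+k$, where $k$ is chosen below. It follows that $f^{n_1}G$ and $f^{n_1}\tilde G$ each contain a part of a fixed mass $\varpi=\varpi(k)\in(0,\frac12]$, made of constant densities on arcs that cross $P_{n_1}$ and have followed the orbit of $P$ since time $n_0$. The remainders are proper at a time $n_2=n_2(k)$.

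At time $n_0$, extend the crossing arcs to elements of $\G$ bounded by $C$. By Lemma~\ref{lem:graph}(a), the resulting graphs at time $n_1$ are $C\theta^k$-close in $C^1$. Splitting the constants, we arrange the two parts into couples of graphs that carry the same density.

\emph{Evolution of a couple.} Normalize its mass to one. After $l$ further steps we keep, for each word of length $l$, one density on an interval, carried by both image graphs. These graphs are $C\theta^{k+l}$-close. The density will be uniformly log-Lipschitz. Its two images under the next branch are therefore supported on intervals whose endpoints differ by $O(\theta^{k+l})$; if one is empty, the other has length $O(\theta^{k+l})$. On the intersection, their ratio is $1+O(\theta^{k+l})$. We keep $1-C\theta^{k+l}$ times the first image, restricted to the intersection, and discard the rest of both images.

Each kept density is a multiple, by a factor at most one, of a restriction of a density in the image of the first member of the couple. So it is uniformly log-Lipschitz, and the kept densities have total variation at most $C$ by Lemma~\ref{lem:growth}. The two families discarded at step $l$ are nonnegative, have variation at most $C$, and have the same mass, which is at most $C\theta^{k+l}$. Add a common proper family to make this mass equal to $C\theta^{k+l}$. Both then become proper within $C(k+l)$ steps. Altogether,
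\[
D(n)\le(1-\varpi)D(n-n_2)+\varpi\sum_{l\ge0}C\theta^{k+l}D\big(n-n_1-C(k+l)\big)+C\theta^{n-n_1},
\]
with $C$ independent of $k$. Choose $k$ so that $\sum_lC\theta^{k+l}\le\frac12$. The coefficients then have sum less than one and decay exponentially in the delay. Induction gives $D(n)\le C'\theta_1^n$ for $\theta_1<1$ close enough to $1$.
\end{proof}

Fix a smooth probability density $\rho_0$ supported in the interior of a square $I\times I'\subset\operatorname{int}K$, and let $\m=\rho_0\,dx\,dy$. This measure and its images are mixtures of families of bounded variation. By Lemma~\ref{lem:memory}, for every sequence $(f_k)_{k<0}$ in $\U$ there is a probability $\mu$ with
\begin{equation}\label{eq:limit}
\Big|\mu(\phi)-\int\phi\circ f_{-1}\circ\dots\circ f_{-N}\,d\m\Big|\le C\theta^N\|\phi\|_{C^1}.
\end{equation}
The limit is the same for every smooth initial density, and hence for every absolutely continuous probability on $K$. By \eqref{eq:strip}, $\mu$ gives no mass to any curve in $\U_S$, so the limit commutes with the action of any map in $\U$. This proves the first assertion of Theorem~\ref{thm:main}.

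\subsection{Cuts}
A \emph{cut at time $j$} is a quadruple $\gamma=(v,w,i,s)$ with $v\in I'$, $w\in\Sigma^j$, $1\le i\le q$ and $s\in\Sigma$. Let $g_w$ be the graph obtained from the line $y=v$. The \emph{points} of $\gamma$ are the intersection $z_j$ of this graph with the $i$-th curve, its preimages $z_0,\dots,z_{j-1}$, and $z_{j+1}=F_s(z_j)$. Its \emph{weight} is $p_\gamma=p_w(x_j)$. The label $\gamma$ does not depend on the maps, but the points and the weight do.

The cut is \emph{$\tau$-admissible} if $x_0\in I$ and $z_0,\dots,z_{j+1}$ is a $\tau$-orbit with itinerary $ws$. It is \emph{active} if it is $0$-admissible and $\rho_0(z_0)>0$. Define measures on cuts by
\[
\nu^\tau_j=\int_{I'}\sum_{\gamma\ \tau\text{-admissible}}p_\gamma\,\delta_\gamma\,dv,\qquad \nu_j=\rho_0(z_0)\,\nu_j^0 .
\]
Thus $\nu_j$ describes the slices of $f^j_*\m$ along the curves.

\begin{lemma}\label{lem:cuts}
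There is $\zeta\in(0,1)$ such that, for $0\le\tau\le c/(j+1)$:
\begin{itemize}
\item[(a)] $\nu_j^\tau$ has total mass at most $C$;
\item[(b)] $\nu_j^\tau\{|h_{i'}(z_k)|\le\tau\}\le C(\theta^{j-k}+\tau)$ for all $i'$ and all $k<j$;
\item[(c)] for every disc of radius $r$, the cuts with $z_j$ in this disc have $\nu_j^\tau$-mass at most $Cr^\zeta$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $\tau>0$. Fix $v$, and let $G$ be the indicator of a slightly enlarged interval $I$ on the line $y=v$. If $\gamma$ is $\tau$-admissible, the density indexed by $w$ in $f^j_{2\tau}G$ equals $p_w$ near $x_j$. So $p_\gamma$ is at most the variation of this density. Each word carries $q2^q$ cuts, and (a) follows from Lemma~\ref{lem:growth}.

For (b), restrict $f^k_{2\tau}G$ to $\{|h_{i'}|\le2\tau\}$. The result has variation at most $C$ and mass at most $C\tau$. Apply Lemma~\ref{lem:growth} to the remaining $j-k$ steps.

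For (c), let $r$ be small, and let $k$ be the largest multiple of $m$ with $(2^q\Lambda)^k\le r^{-1/2}$, where $\Lambda$ is as in Lemma~\ref{lem:graph}(c). Suppose $j\ge k$. The preimages of the disc under at most $k$ branches have diameter less than $\tau_0$. By the backward complexity bound, at most $n_*^{k/m}$ words occur as the last $k$ symbols of $w$. The argument for (a), applied at time $j-k$, shows that each of them carries mass at most $C\lambda^{-k}$. This gives the bound $Cr^\zeta$. If $j<k$, then for each of the $2^{qj}$ words, $v$ lies in an interval of length $2\Lambda^jr$. The mass is then at most $Cr^{1/2}$.
\end{proof}

\subsection{The derivative at a finite time}
Let $f_0,\dots,f_{N-1}$ depend on $t$, let $\|\phi\|_{C^2}\le1$, and put $R_N(t)=\int\phi\circ f^N\,d\m$. Continue the points of an active cut at time $j<N$ by applying $f_{j+1},f_{j+2},\dots$. The cut is \emph{$r$-isolated} if
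\[
|h_{i'}(z_k)|>r\qquad\text{for all }(k,i')\ne(j,i),\ 0\le k<N,
\]
and \emph{isolated} if it is $0$-isolated. Its continuation is then unique.

With the itinerary held fixed, the points of a cut are $C^2$ functions of $t$. For $k\ge j$ put $J_k=\prod_{l=j}^{k-1}T_l'(x_l)$ and $\ell_k=\nabla x_k/J_k$. The equations $x_j=S_i(t,g_w(t,x_j))$ and $x_{l+1}=T_l(t,x_l)$ give
\begin{equation}\label{eq:ell}
\ell_k=\frac{\nabla S_i+S_i'\,\nabla g_w}{1-S_i'g_w'}+\sum_{l=j}^{k-1}\frac{(\nabla T_l)(x_l)}{J_{l+1}},\qquad|\ell_k|\le C,\qquad|\ell_N-\ell_k|\le C\lambda^{j-k}.
\end{equation}
Define
\begin{equation}\label{eq:B}
B_j(t)=-\int_{\{\text{isolated}\}}s_i\,\ell_N\,\big(\phi(z_N)-R_N\big)\,d\nu_j .
\end{equation}

\begin{lemma}\label{lem:leibniz}
The function $R_N$ is $CN$-Lipschitz. There is a $CN^2$-Lipschitz function $I_N$, bounded by $CN$, such that for almost every $t$,
\[
\Big|\nabla R_N-I_N-\sum_{j<N}B_j\Big|\le C\sum_{j<N}\nu_j\{\text{not isolated}\}.
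\]
\end{lemma}

\begin{proof}
For $v\in I'$ and $w\in\Sigma^N$, let $X_w(t)$ be the set of $x$ such that $(z_k(t,x))_{k\le N}$ is an orbit with itinerary $w$ and $x_0\in I$. Each inequality involved defines a half-line with a $C^2$ endpoint. So $X_w(t)$ is an interval, possibly empty, with Lipschitz endpoints. Consider
\[
\mathcal P[H](t)=\int_{I'}\sum_w\int_{X_w(t)}H_w(t,x)\,dx\,dv,
\]
where the $H_w$ are $C^1$ and vanish when $z_0$ is outside the support of $\rho_0$.

Fix $v$. A Lipschitz function has zero gradient almost everywhere on its zero set. Hence, for almost every $t$, the gradient of the inner sum is $\sum_w\int_{X_w}\nabla H_w\,dx$ plus boundary terms from the intervals of positive length. An endpoint where $H_w\ne0$ is the abscissa $x_N$ of a $0$-admissible cut $\gamma$, continued along $w$, and has the same gradient. Since $p_w=p_\gamma/|J_N|$ there, its boundary term is
\[
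-s_i\,(H_w/p_w)\,p_\gamma\,\ell_N .
\]
Each cut occurs at most once, because the intervals of initial points have disjoint interiors and $s_i$ determines the side. Each isolated active cut occurs exactly once. By Lemma~\ref{lem:cuts}(a), if $|H_w|\le M_0p_w$ and $|\nabla H_w|\le M_1p_w$, then $\Lip(\mathcal P[H])\le C(M_1+NM_0)$.

Put $\rho_w=\rho_0(z_0)p_w$ and $\phi_w=\phi(x,g_w)$. Then $R_N=\mathcal P[\phi_w\rho_w]$ and $1=\mathcal P[\rho_w]$. Subtract $R_N$ times the derivative of the second identity from the derivative of the first. This gives the stated formula with
\[
I_N=\mathcal P[\nabla(\phi_w\rho_w)]-R_N\,\mathcal P[\nabla\rho_w].
\]
The bounds on $R_N$ and $I_N$ follow from Lemma~\ref{lem:graph}(b) and the Lipschitz estimate for $\mathcal P$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Fix $K,\U,M,d$ and a set $\D\subset C^2$ containing $0$. Let $\mathcal N(\D,r)$ be the least number of $C^2$ balls of radius $r$ that cover $\D$. Given $W$, call a sequence $(f_{k,t})$, with $t$ in a bounded convex open subset of $\R^d$, \emph{allowed} if:
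\begin{itemize}
\item all the maps lie in $\U_F\times\frac12\U_S$ and have curves $b_{k,i}(t,\cdot)+W_i$;
\item the derivatives of orders $1$ to $3$ of the branches and of the $b_{k,i}$ are bounded by $M$;
\item for every $t$, the coordinates of the branches, the $b_{k,i}$, and their first $t$-derivatives belong to $\D$ when restricted to $[-1,1]^2$.
\end{itemize}
Since $\|W\|_{C^3}$ has a deterministic bound, Section~\ref{sec:est} applies with constants independent of $W$.

\subsection{Uniform conditional mixing}
We use two classical facts. The first is McDiarmid's inequality \cite{McD}. If $X$ is a function of independent variables, and changing the $k$-th variable changes $X$ by at most $c_k$, then
\[
\mathrm{Prob}\big(|X-\mathbb EX|\ge r\big)\le2\exp\Big(-2r^2\big/\sum c_k^2\Big).
\]
The second is the bound of Kolmogorov and Tikhomirov \cite{KT}. For $k>k'$, a ball of $C^k([-1,1]^2)$ can be covered by $\exp(C_kr^{-2/(k-k')})$ balls of radius $r$ in $C^{k'}$.

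\begin{proposition}\label{prop:key}
For each $\epsilon\in(0,1)$ there are $\epsilon_0,c>0$, independent of $\D$, with the following property. Suppose that
\begin{equation}\label{eq:entropy}
\log\mathcal N(\D,e^{-n})\le\exp(\epsilon_0n^\beta)\qquad\text{for all large }n.
\end{equation}
Then for almost every $W$ there is $N_0$ such that, for all $N\ge N_0$, all allowed sequences of length $N$, all $t$, all $j<N$ and all $\|\phi\|_{C^2}\le1$:
\begin{itemize}
\item[(i)] $\nu_j\{\text{not $e^{-\epsilon N}$-isolated}\}\le e^{-cN^\beta}$;
\item[(ii)] $|B_j(t)|\le e^{-cN^\beta}$ if $N-j\ge\epsilon N$.
\end{itemize}
\end{proposition}

\begin{proof}
Constants may now depend on $\epsilon$ and on the amplitudes, and $N$ is large. Let $l$ be the largest integer with $a_l\ge\max(e^{-\epsilon N/3},\theta^{\epsilon N/3})$, where $\theta$ is as in Lemma~\ref{lem:memory}. Put
\[
a=a_l,\qquad\eta=2^{-l},\qquad L=\lfloor c_1\log(1/\eta)\rfloor,\qquad\tau=C_1a .
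\]
Then $a\le\eta^4$ and $\eta\le e^{-cN^\beta}$. The constant $C_1$ is large. The constant $c_1\le1$ is so small that each of the finitely many factors $\Lambda^L$ below is at most $\eta^{-\zeta/4}$. Note that $L\le\epsilon N/12$.

Let $\xi$ be the vector of coefficients of level $l$ in \eqref{eq:W}. We condition on all other coefficients. The curves obtained by setting $\xi=0$ are called \emph{frozen}. They differ from the true curves by at most $4a$, and by at most $C\eta^2$ in $C^2$.

\smallskip
\emph{Step 1. A hybrid system.}
In Steps 1--3 we fix $j$, $\phi$, $t$, the branches and the functions $b_{k,i}$, independently of $\xi$. We assume that the frozen maps lie in $\U_F\times\frac34\U_S$. The \emph{hybrid system} uses the true curves at the times $k$ with $|k-j|\le L$, and the frozen curves at all other times. It lies in $\U$ for every $\xi$.

Let $\bar\nu$ be the measure $\nu_j^\tau$ of the frozen system, and let $\bar R$ be its value of $R_N$. Neither depends on $\xi$. For a cut $\gamma=(v,w,i,s)$ that is $\tau$-admissible for the frozen system, let $z_k(\xi)$ be its points in the hybrid system. We continue them up to time $N$ by the hybrid maps, with a fixed convention on the curves. For $k\le j$ we have $|z_k(\xi)-z_k(0)|\le Ca$. In particular all these points lie in $K$.

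Define $E_\gamma(\xi)=1$ if there is $(k,i')\ne(j,i)$, with $0\le k<N$, such that in the hybrid system
\begin{equation}\label{eq:fragile}
|h_{i'}(z_k)|\le
\begin{cases}a^2&\text{if }|k-j|\le L,\\5a&\text{if }|k-j|>L,\end{cases}
\end{equation}
and $E_\gamma(\xi)=0$ otherwise. Also define, in the hybrid system,
\[
Y_\gamma(\xi)=-s_i\,\rho_0(z_0)\,\ell_N\,\big(\phi(z_N)-\bar R\big)\,\mathbf 1_{\{\gamma\text{ is $0$-admissible}\}}.
\]
These variables are bounded by $C$. Put $E=\int E_\gamma\,d\bar\nu$ and $Y=\int Y_\gamma\,d\bar\nu$.

\smallskip
\emph{Step 2. Concentration.}
Let $Z_\gamma$ consist of the points $z_k(0)$ with $j-L\le k\le j$, and of the images of $z_j(0)$ under all words of at most $L$ subsequent branches. Each element is labelled by its time. This set does not depend on $\xi$ and has at most $\Lambda^L$ elements. For every $\xi$ and $|k-j|\le L$, the point $z_k(\xi)$ is within $\Lambda^La\le\eta$ of an element of $Z_\gamma$ with label $k$.

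The coefficient $\xi_{i',l,n}$ changes the curve $i'$ only at heights within $2\eta$ of $n\eta$, modulo $1$. Say that it \emph{affects} $\gamma$ if an element of $Z_\gamma$, with label $k$, lies within $10\eta$ of the point at that height on the frozen curve $i'$ at time $k$. If it does not affect $\gamma$, changing it changes neither $z_j$, nor the slope of the curve at $z_j$, nor any sign along the orbit, nor any inequality \eqref{eq:fragile}. So $E_\gamma$ and $Y_\gamma$ do not depend on it.

Each cut is affected by at most $\Lambda^L$ coefficients. Conversely, the branches and their inverses are Lipschitz. So the cuts affected by a given coefficient have $z_j(0)$ in a union of $\Lambda^L$ discs of radius $\Lambda^L\eta$. By Lemma~\ref{lem:cuts}(c), they have $\bar\nu$-mass at most $\Lambda^L\eta^\zeta$. The constants in McDiarmid's inequality, for $E$ and for each coordinate of $Y$, therefore satisfy
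\[
\sum c_k^2\le\max c_k\cdot\sum c_k\le\Lambda^L\eta^\zeta\le\eta^{3\zeta/4}.
\]
Hence
\begin{equation}\label{eq:conc}
\mathrm{Prob}\big(|E-\mathbb EE|+|Y-\mathbb EY|\ge C\eta^{\zeta/4}\big)\le C\exp\big(-\eta^{-\zeta/4}\big).
\end{equation}

\smallskip
\emph{Step 3. The expectations.}
We claim that
\begin{equation}\label{eq:mean}
\mathbb EE\le e^{-cN^\beta},\qquad\text{and}\qquad|\mathbb EY|\le e^{-cN^\beta}\quad\text{if }N-j\ge\epsilon N.
\end{equation}

The shear $H_k(x,y)=(x+b_{k,i}(y)-b_{j,i}(y),y)$ sends the frozen curve $i$ at time $j$ onto the one at time $k$. Call $\gamma$ \emph{recurrent} if an element of $Z_\gamma$ with a label $k\ne j$ is within $10\eta$ of $H_k(z_j(0))$. If $k>j$, this gives $|H_k^{-1}F(z)-z|\le C\eta$ for $z=z_j(0)$ and some composition $F$ of at most $L$ branches. If $k<j$, it gives $|H_kF(z)-z|\le10\eta$ with $z=z_k(0)$ and $F(z)=z_j(0)$. By Lemma~\ref{lem:graph}(c), each of these at most $\Lambda^L$ conditions confines $z_j(0)$ to a disc of radius $\Lambda^L\eta$. So the recurrent cuts have $\bar\nu$-mass at most $\Lambda^L\eta^\zeta$, and we may ignore them.

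Let $\gamma$ be non-recurrent. Choose $n$ with $|y_j(0)-n\eta|\le\eta/2$, put $\xi_*=\xi_{i,l,n}$, and condition on all the other coefficients. Let $f^\circ$ be the hybrid system with $\xi_*=0$, with functions $h^\circ_{i'}$. At times $k$ with $0<|k-j|\le L$, non-recurrence shows that either $y_k$ is outside the support of this bump or $|h_i^\circ(z_k)|>\eta$. Thus all signs, and all inequalities \eqref{eq:fragile}, can be computed with the \emph{fixed} system $f^\circ$.

Near $y_j$ the bump equals $1$, so $x_j$ is determined by
\[
h_i^\circ\big(x_j,g_w(x_j)\big)=a\,\xi_*.
\]
As $\xi_*$ is uniform, $x_j$ has a density of variation at most $C/a$, supported on an interval of length at most $Ca$. By Lemma~\ref{lem:growth}, for $k>j$ the law of $z_k$ is a family of variation at most $C(\theta^{k-j}/a+1)$. We now bound the events \eqref{eq:fragile}.
\begin{itemize}
\item For $k>j+L$, the probability is at most $C(\theta^{k-j}+a)$, by \eqref{eq:strip}.
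\item For $j<k\le j+L$, it is at most $Ca$, again by \eqref{eq:strip}.
\item For $j-L\le k\le j$, the density of $x_k$ is at most $\Lambda^L/a$, so the probability is at most $\Lambda^La$.
\item For $k<j-L$, the event implies $|h_{i'}(z_k(0))|\le\tau$. By Lemma~\ref{lem:cuts}(b), such cuts have $\bar\nu$-mass at most $C(\theta^{j-k}+a)$.
\end{itemize}
Summing, $\mathbb EE\le C(\Lambda^L\eta^\zeta+\theta^L+N\Lambda^La)$. This is the first part of \eqref{eq:mean}.

For the second part, the values of $x_j$ for which $\gamma$ is $0$-admissible form an interval. Split it into at most $\Lambda^L$ intervals according to the itinerary up to time $j+L$. On each of them $\ell_{j+L}$ is a $\Lambda^L$-Lipschitz function of $x_j$. By \eqref{eq:ell}, $\rho_0(z_0)\ell_N$ is therefore constant on each interval, up to an error $C\lambda^{-L}+\Lambda^La$.

Restrict the law of $z_j$ to one interval and apply $F_s$. This gives a family at time $j+1$ of variation at most $C/a$. Lemma~\ref{lem:memory} compares it with a multiple of the image of $\m$ under $f^\circ$. So the integral of $\phi(z_N)-R^\circ$ over the interval is $O(\theta^{N-j}/a)=O(a^2)$, where $R^\circ$ is the value of $R_N$ for $f^\circ$. Finally,
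\begin{equation}\label{eq:stab}
|R^\circ-\bar R|\le CNa .
\end{equation}
Indeed, the two orbits of a point coincide unless the frozen one comes within $4a$ of a curve, and this has $\m$-probability at most $CNa$ by \eqref{eq:strip}. Hence $|\mathbb EY_\gamma|\le C(\lambda^{-L}+\Lambda^La+Na)$, which proves \eqref{eq:mean}.

\smallskip
\emph{Step 4. The union bound.}
Consider all one-step data consisting of branches in $\U_F$ and functions $b_i$, subject to the conditions involving $M$ and $\D$, together with a value of $t$. Measure the distance between two of them by the $C^2$ distance on $[-1,1]^2$ of these functions and of their first $t$-derivatives, at the chosen parameters. This set does not involve $W$. Choose in it a net of mesh $\Lambda_1^{-N}$, where $\Lambda_1$ is a large constant. Choose also a net of the unit ball of $C^2$, of mesh $\eta^{\zeta/10}$ in the uniform norm.

By \eqref{eq:entropy}, the logarithm of the number of choices of $j$, of $N$ elements of the first net and of one element of the second is at most
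\[
CN\exp\big(\epsilon_0(CN)^\beta\big)+C\eta^{-\zeta/10}.
\]
For $\epsilon_0$ small this is less than $\frac12\eta^{-\zeta/4}$. We combine \eqref{eq:conc}, \eqref{eq:mean} and the Borel--Cantelli lemma. Almost surely, for all large $N$ and all such choices whose frozen curves lie in $\frac34\U_S$,
\begin{equation}\label{eq:net}
E\le e^{-cN^\beta},\qquad\text{and}\qquad|Y|\le e^{-cN^\beta}\quad\text{if }N-j\ge\epsilon N.
\end{equation}

\smallskip
\emph{Step 5. Return to the true system.}
Take an allowed sequence, a parameter and an observable, and approximate them by elements of the nets. The frozen curves of the approximation lie in $\frac34\U_S$. All relevant orbits stay in $K$. For a fixed itinerary, the points of a cut, its weight and $\ell_N$ are $\Lambda^N$-Lipschitz functions of the data. So, for $\Lambda_1$ large, their values in the true system and in the approximating hybrid system differ by at most $e^{-N}$. For the weight this also holds for the relative error.

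It follows that every active cut of the true system is $\tau$-admissible for the frozen approximation, and that its two weights have ratio $1+O(a)$. In particular $\nu_j\le C\bar\nu$.

Suppose that $E_\gamma=0$, and follow the hybrid itinerary of $\gamma$ in the true system. For $(k,i')\ne(j,i)$, the value of $h_{i'}(z_k)$ changes by at most $Ce^{-N}$ if $|k-j|\le L$, and by at most $4a+Ce^{-N}$ otherwise. So it keeps its sign, and its modulus exceeds $a^2/2>e^{-\epsilon N}$. Thus, if $\rho_0(z_0)\neq0$ in either system, $\gamma$ is $0$-admissible in one exactly when it is in the other. If it is active in the true system, it is $e^{-\epsilon N}$-isolated. The left side of (i) is therefore at most $CE$.

As in \eqref{eq:stab}, $|R_N-\bar R|\le C(Na+\eta^{\zeta/10})$. Comparing \eqref{eq:B} with $Y$ cut by cut, we get
\[
|B_j-Y|\le C\big(E+Na+\eta^{\zeta/10}\big).
\]
Both assertions now follow from \eqref{eq:net}.
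\end{proof}

\subsection{Differentiability}

\begin{proposition}\label{prop:reg}
There is $\epsilon_0>0$, independent of $\D$, such that \eqref{eq:entropy} implies the following for almost every $W$. For every allowed sequence $(f_{k,t})_{k<0}$ and all $\|\phi\|_{C^2}\le1$, the function $R(t)=\mu_t(\phi)$ defined by \eqref{eq:limit} is differentiable everywhere. Its gradient is bounded and has the modulus of continuity \eqref{eq:modulus}. The constants may depend on $W$, on $\D$ and on the parameter domain, but not on the sequence or on $\phi$.
\end{proposition}

\begin{proof}
Apply Section~\ref{sec:est} to the last $N$ maps, renumbered from $0$ to $N-1$. Put $r_N=\theta^{N/2}$, with $\theta$ as in \eqref{eq:limit}, so that $|R-R_N|\le Cr_N^2$. For a cut at time $j$ with a fixed itinerary, Lemma~\ref{lem:graph}(b) and \eqref{eq:ell} show that its points, $\ell_N$ and $\log p_\gamma$ are $CN\Lambda^{N-j}$-Lipschitz in $t$. Choose $\epsilon$ so that $\Lambda^{\epsilon N}r_N\le e^{-2\epsilon N}$, and apply Proposition~\ref{prop:key}. Put
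\[
A_N=I_N+\sum_{N-\epsilon N<j<N}B_j .
\]
By Lemma~\ref{lem:leibniz}, for $N$ large we have $|\nabla R_N-A_N|\le Ce^{-cN^\beta}$ almost everywhere.

Let $|t-t'|\le r_N$ and $j>N-\epsilon N$. Consider a cut that is active and $e^{-\epsilon N}$-isolated at one of the two parameters. Its points move by at most $CNe^{-2\epsilon N}$. So at the other parameter it is $0$-admissible, has the same itinerary, and meets no other curve. Its contribution to $B_j$ changes by at most $CNe^{-2\epsilon N}p_\gamma$. By Proposition~\ref{prop:key}(i), all remaining cuts contribute at most $Ce^{-cN^\beta}$ at either parameter. As $I_N$ is $CN^2$-Lipschitz,
\begin{equation}\label{eq:osc}
|A_N(t)-A_N(t')|\le Ce^{-cN^\beta}\qquad\text{for }|t-t'|\le r_N .
\end{equation}
Since $R_N$ is Lipschitz, we conclude that for \emph{every} $t$,
\begin{equation}\label{eq:taylor}
|R(t')-R(t)-A_N(t)\cdot(t'-t)|\le Ce^{-cN^\beta}r_N\qquad\text{for }|t-t'|\le r_N .
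\end{equation}
Compare \eqref{eq:taylor} for $N$ and for $N+1$. The parameters within $r_{N+1}$ of $t$ contain a ball of radius $cr_N$, so $|A_{N+1}-A_N|\le Ce^{-cN^\beta}$. Hence $A_N$ converges uniformly to a bounded function $A_\infty$, with error at most $Ce^{-cN^\beta}$. Choosing $N$ with $r_{N+1}<|t-t'|\le r_N$ in \eqref{eq:taylor} shows that $\nabla R=A_\infty$. The same choice in \eqref{eq:osc} gives the modulus of continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $(K,\U,M,d)$ we specify countably many sets $\D$ that satisfy \eqref{eq:entropy}. In case (A), take the balls of integer radius in $C^k([-1,1]^2)$, where $2/(k-2)<\epsilon_0$. In case (B), take for each integer $M'$ the functions whose derivatives of order $k$ are bounded by $(M'(k+1))^{M'(k+1)}$ for all $k\ge0$. Approximation by Taylor polynomials of degree $n$, on squares whose side is a large negative power of $n$, shows that $\log\mathcal N(\D,e^{-n})$ grows polynomially.

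We discard the countably many null sets given by Proposition~\ref{prop:reg}. For any remaining $W$ and any cocycle satisfying Hypothesis~\ref{hyp}, the sequences $(f_{\sigma^k\omega,t})_{k<0}$, $\omega\in\Omega$, are all allowed for a single choice of $(K,\U,M,d,\D)$. This proves the second assertion. The first was proved after \eqref{eq:limit}.

For the third, fix $\omega$, $t$ and $\|\phi\|_{C^2}\le1$. For a set $\mathcal T$ of negative times, let $R_{\mathcal T}(t')$ be the limit \eqref{eq:limit} for the sequence that uses the parameter $t'$ at times in $\mathcal T$ and $t$ at all other times. These sequences are allowed. So the functions $R_{\mathcal T}$ are $C^1$, with a common modulus of continuity \eqref{eq:modulus} for their gradients. Put $\kappa_{\mathcal T}=\nabla R_{\mathcal T}(t)$.

If $\mathcal T$ and $\mathcal T'$ are disjoint, give them separate parameters and apply Proposition~\ref{prop:reg} on $U\times U$. The chain rule gives $\kappa_{\mathcal T\cup\mathcal T'}=\kappa_{\mathcal T}+\kappa_{\mathcal T'}$. If $\mathcal T\subset\{k<-n\}$, then $R_{\mathcal T}$ oscillates by at most $C\theta^n$, by \eqref{eq:limit}. Taking difference quotients at distance $\theta^{n/2}$ and using \eqref{eq:modulus}, we get $|\kappa_{\mathcal T}|\le Ce^{-cn^\beta}$. Therefore
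\[
\nabla\mu_{\omega,t}(\phi)=\kappa_{\{k<0\}}=\sum_{n\ge0}\kappa_{\{-n-1\}}.
\]
Finally, $R_{\{-n-1\}}(t')$ is the integral in \eqref{eq:formula}, because the limit \eqref{eq:limit} commutes with the maps of $\U$.
\end{proof}

\section{Applications}\label{sec:app}

From now on $\sigma$ preserves a probability $\mathbb P$, and the cocycle is measurable in $\omega$. Let $\omega\mapsto\phi_\omega\in C^2$ be measurable and bounded. The measures $\mu_{\omega,t}$ are measurable in $\omega$ by \eqref{eq:limit}.

\subsection{Annealed and deterministic response}
The estimates of Theorem~\ref{thm:main} are uniform in $\omega$. So the annealed average $\int\mu_{\omega,t}(\phi_\omega)\,d\mathbb P$ has the same regularity, and its gradient is the integral of \eqref{eq:formula}.

For one given deterministic family, the Gevrey condition can be dropped.

\begin{theorem}\label{thm:det}
Let $(f_t)_{t\in U}$ be maps satisfying (H1)--(H3) with a common set $K$. Suppose that the branches and curves are $C^\infty$ in all variables, with bounded derivatives of each positive order. Let $U'$ be an open set with closure in $U$, and let $W$ be as in case (B) with $l_0$ large. Then, almost surely, the family obtained by adding $W$ to the curves has a physical measure that is $C^1$ on all of $U'$, as a map into $(C^2)^*$.
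\end{theorem}

\begin{proof}
Cover the closure of $U'$ by finitely many balls, on each of which the family is $\frac12\delta(f_*)$-close to one of its members $f_*$. For $l_0$ large, the perturbed family is $\delta(f_*)$-close. Let $\D$ consist of $0$, the coordinates of the branches, the unperturbed curves and their first $t$-derivatives. These depend on $t$ in a Lipschitz way, so $\mathcal N(\D,e^{-n})\le Ce^{dn}$. Apply Proposition~\ref{prop:reg}.
\end{proof}

The number $d$ of parameters is arbitrary. In this sense, close to the prevalence of \cite{HSY}, the failure of linear response has infinite codimension in our class of $C^\infty$ maps.

\subsection{Regularity of the variance}
Let $C_k(\omega,t)$ be the covariance of $\phi_{\sigma^{-k}\omega}$ and $\phi_\omega\circ f^k_{\sigma^{-k}\omega,t}$ with respect to $\mu_{\sigma^{-k}\omega,t}$. Multiplying the densities of a family by a $C^1$ function changes its variation by a bounded factor. So Lemma~\ref{lem:memory} gives $|C_k|\le C\theta^k$. The asymptotic variance of the fibrewise centred Birkhoff sums, which is the variance in the central limit theorem, is
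\[
\Sigma^2(t)=\int_\Omega\Big(C_0(\omega,t)+2\sum_{k\ge1}C_k(\omega,t)\Big)\,d\mathbb P(\omega).
\]
For piecewise expanding interval maps such coefficients need not be Lipschitz \cite{KHK}.

\begin{theorem}\label{thm:var}
For almost every $W$, for every measurable cocycle satisfying Hypothesis~\ref{hyp} and every observable as above, $\Sigma^2$ is $C^1$ on $U$.
\end{theorem}

\begin{proof}
It suffices to prove \eqref{eq:osc} and \eqref{eq:taylor} for $R=C_k(\omega,\cdot)$, with constants independent of $k$ and $\omega$. Then the gradients $\nabla C_k$ have a common modulus of continuity \eqref{eq:modulus}. Together with $|C_k|\le C\theta^k$ this gives $|\nabla C_k|\le Ce^{-ck^\beta}$, and the series converges in $C^1$.

For $N<k$ we may take $A_N=0$. Let $N\ge k$, and write $\psi=\phi_{\sigma^{-k}\omega}$ and $\phi=\phi_\omega$. Let $m_0$, $m_1$ and $C_{k,N}$ be the means and the covariance of $\psi(z_{N-k})$ and $\phi(z_N)$ when $z_0$ has law $\m$. We replace $R_N$ by $C_{k,N}$, and we replace $\phi(z_N)-R_N$ by
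\[
\Psi=\big(\psi(z_{N-k})-m_0\big)\big(\phi(z_N)-m_1\big)-C_{k,N}.
\]
The gradient of $C_{k,N}$ is the gradient of $\int\Psi\,d\m$ with the three constants held fixed. The factor $\psi(z_{N-k}(t,x))$ has bounded derivatives up to order two. So Lemma~\ref{lem:leibniz} holds with the same proof. The three constants satisfy \eqref{eq:stab}, and the union bound can include $k\le N$ and the second observable.

The only other place where the form of the observable matters is the use of Lemma~\ref{lem:memory}, in Step 3 and in \eqref{eq:limit}. It is replaced by the following estimate, for some $\theta_1<1$. If $G$ is a family at time $N-n$, along whose graphs the earlier points of the orbits are uniformly Lipschitz functions, then
\begin{equation}\label{eq:two}
\Big|\int\Psi\,dG\Big|\le C\theta_1^nV(G).
\end{equation}

To prove \eqref{eq:two}, fix a small $\epsilon_1>0$. If $k\ge\epsilon_1n$, multiply the densities by $\psi(z_{N-k})-m_0$ at time $N-\min(n,k)$. Then apply Lemma~\ref{lem:memory}, and use $|C_{k,N}|\le C\theta^k$.

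If $k<\epsilon_1n$, regard $\Psi$ as a function of $z_{N-k}$, and put $r=\theta^{n/8}$. It is $C\Lambda^k$-Lipschitz on the disc of radius $r^2$ around any point whose orbit stays $r$ away from the curves for $k$ steps. By \eqref{eq:strip}, the other points have mass at most $CkrV(G)$. Mollify $\Psi$ at scale $r^2$, and apply Lemma~\ref{lem:memory} over $n-k$ steps to compare $G$ with a multiple of the image of $\m$. Since $\int\Psi\,d\m=0$, we obtain the bound $C(kr+\Lambda^kr^2+r^{-2}\theta^{n-k})V(G)$. This proves \eqref{eq:two}.

With $n=N$, \eqref{eq:two} also gives $|C_k-C_{k,N}|\le C\theta_1^N$. The proofs of Propositions~\ref{prop:key} and~\ref{prop:reg} now apply with $\max(\theta,\theta_1)$ in place of $\theta$.
\end{proof}

\section{Other types of piecewise hyperbolic systems}\label{sec:other}

\begin{remark}\label{rem:sharp}
Theorem~\ref{thm:main} is false for $W=0$. In Example~\ref{ex} with the straight discontinuity line, the first marginal of the physical measure is the absolutely continuous invariant measure of the tent map. The tent family is transversal. By \cite{dLS}, on a parameter interval where the observable has nonzero variance, its average is not Lipschitz in $a$ on any set of positive measure. An arbitrarily small typical bending of the line makes the same average continuously differentiable at every $a$ in a given compact subinterval of $(\sqrt2,2)$.

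The nondegeneracy of the stable direction is needed as well. For the branches $F_\pm(x,y)=(1\mp ax,0)$ and any curve through the origin, the dynamics is again that of the tent map. In our proof this nondegeneracy gives Lemma~\ref{lem:cuts}(c), which says that the slices have positive dimension. This is the mechanism proposed in \cite{R18,W2}. Our exponent $\alpha$ is small, and we make no claim about the optimal exponent discussed there.
\end{remark}

\begin{remark}
The proof uses that the curves can be moved while the branches stay fixed. This is impossible within continuous maps such as the Lozi maps, and within billiards, so those systems are not covered. We have also assumed a constant cone field in the plane, which is more restrictive than the setting of \cite{DL}. Finally, the theorem does not identify any individual curve for which its conclusion holds. It would be interesting to find a checkable condition on a given analytic curve that implies Proposition~\ref{prop:key}.
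\end{remark}

\end{document}
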